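\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\title{A short comparison of twisted Chow groups\\ and twisted motivic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\mathbf{Z}}
\def\C{\mathbf{C}}
\def\F{\mathbf{F}}
\def\et{\mathrm{et}}
\def\fr{\mathrm{fr}}
\def\M{\mathrm{M}}
\def\T{\mathrm{T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\map}{map}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

There are two ways to twist the Chow groups of a smooth variety $X$
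by a locally constant \'etale sheaf $E$. One is the twisted Chow group
$CH^i(X,E)$ of Rost and Totaro \cite{Rost, Totaro}. The other is the
twisted motivic cohomology group $H^{2i}_{\M}(X,E(i))$, which goes back
to Heller, Voineagu, and \O stv\ae r \cite{HVO}. Totaro proved that the
second group maps onto the first, and that this map can have a nonzero
kernel, already for $i=1$ \cite[Corollary 4.5, Theorem 14.1]{Totaro}.
His theorem also says that $H^2_{\M}(X,E(1))$ need not inject into
\'etale cohomology, and that a short exact sequence of sheaves with
coflasque kernel need not give an exact sequence of twisted Chow groups.
This note gives a simpler proof of all these statements
(Theorems \ref{surjective} and \ref{example}).

Totaro finds the kernel by computing both groups for the classifying
space of $\Z/2\times\Z/2$, with coefficients in a shift of the trivial
module $\F_2$. On the Chow side, he uses the regularity theorem for Chow
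rings of classifying spaces, the injectivity of the cycle map in
codimension 1, and a calculation in Tate cohomology. On the motivic side,
he works out two coflasque resolutions explicitly. The surjection itself
comes from a comparison with twisted higher Chow groups, which rests on
the slice filtration and Levine's homotopy coniveau tower.

We need none of these steps, and we compute neither group. Instead we
write down one twisted divisor. It is zero in the twisted Chow group
because $(\sqrt{-1})^2=x/(-x)$. It is nonzero in twisted motivic
cohomology by a count of signs in the factorization of an invariant
rational function. The surjection is deduced formally from the case of
untwisted motivic cohomology. As a by-product, the surjection holds
without inverting the characteristic of the base field, and the sheaf in
the example can be either a lattice of rank 4 or an $\F_2$-vector space
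of dimension 4.

Several ideas are taken from earlier work. The choice of group and
variety, and the use of coflasque resolutions in this problem, are
Totaro's. The presentation of $H^{2i}_{\M}(X,E(i))$ in Theorem
\ref{surjective} is a form of his Remark 4.2 and Corollary 4.4, with
a different proof. That proof iterates the resolutions of
Colliot-Th\'el\`ene and Sansuc \cite{CTS}, as Kahn did for tori over
a field \cite[Theorem 1]{Kahn}. Our lattice is a splitting module in the
sense of class field theory \cite[section III.1]{NSW}. The count of signs
uses invariants modulo traces from proper subgroups, known in modular
representation theory as the Brauer quotient \cite{Broue}. From
\cite{Totaro}, the proofs use only definitions.

\section{Definition}
\label{definition}

Let $X$ be a smooth variety over a field $k$, with \'etale fundamental
group $\pi$. Following \cite[section 1]{Totaro}, a locally constant
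\'etale sheaf on $X$ is the same thing as a discrete $\pi$-module $E$.
Its sections over a connected noetherian $X$-scheme $V$ are the elements
of $E$ fixed by the image of $\pi_1V$. A {\it lattice} is a module that
is free of finite rank over $\Z$.

Write $X^{(i)}$ for the set of points of codimension $i$, and put
$E(1)=E\otimes^L_{\Z}G_m[-1]$. Twisted cycles and their relations are
given by the residue map
$$\partial\colon \bigoplus_{w\in X^{(i-1)}}H^1(k(w),E(1))\to
Z^i(X,E):=\bigoplus_{z\in X^{(i)}}H^0(k(z),E).$$
This map is built like the divisor of a rational function. One
normalizes the closure of $w$, applies the valuation $G_m\to\Z$ (tensored
with $E$) at each point of codimension 1, and takes the trace down to
$k(z)$. It is natural in $E$. Let $\Rat^i(X,E)$ be its image. The
{\it twisted Chow group} is
$$CH^i(X,E)=Z^i(X,E)/\Rat^i(X,E).$$

For a lattice, all this can be expressed through ordinary cycles on
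a covering space. We will use that, for a finite group $G$, a subgroup
$H$, and a $G$-module $N$, taking the coefficient of the trivial coset
gives an isomorphism
\begin{equation}
\label{shapiro}
(N\otimes \Z[G/H])^G\cong N^H.
\end{equation}

\begin{lemma}
\label{descent}
Let $G$ be a finite quotient of $\pi$, $Y\to X$ the corresponding
$G$-torsor, and $E$ a $G$-module. Then $Z^i(X,E)=(Z^i(Y)\otimes E)^G$.
If $E$ is a lattice, then $\Rat^i(X,E)$ is the image of
$$\dv\otimes 1\colon \Big(\bigoplus_{y\in Y^{(i-1)}}k(y)^*\otimes E\Big)^G
\to (Z^i(Y)\otimes E)^G.$$
In particular, for $E=\Z[G/H]$ we obtain the usual cycles and rational
equivalences on $Y/H$.
\end{lemma}

\begin{proof}
The group $G$ acts transitively on the points $y$ over a given point $w$
of $X$, with stabilizers $G_y=\Gal(k(y)/k(w))$. We have
$H^0(k(w),E)=E^{G_y}$ and, for a lattice,
$$H^1(k(w),E(1))=H^0(k(w),G_m\otimes E)=(k(y)^*\otimes E)^{G_y}.$$
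So pullback to $Y$ identifies the source and target of $\partial$ with
the stated groups of invariants. The map $\partial$ commutes with \'etale
pullback, since normalizations, valuations, and traces do. On $Y$ it is
$\dv\otimes 1$. The last statement follows from (\ref{shapiro}).
\end{proof}

\section{Permutation covers}

A {\it permutation module} is a direct sum of modules $\Z[\pi/U]$, with
$U$ open in $\pi$. As a sheaf, each summand is $f_*\Z$ for a finite
\'etale morphism $f\colon Y\to X$. The construction in this section
is the standard one behind coflasque resolutions \cite[section 1]{CTS}.

\begin{definition}
A {\it permutation cover} of $E$ is a homomorphism $p\colon P\to E$ from
a permutation module such that $P^U\to E^U$ is onto for all open
subgroups $U$ of $\pi$.
\end{definition}

\begin{lemma}
\label{cover}
(1) Every $E$ has a permutation cover $p\colon P\to E$. If $E$ is
a finitely generated module over a finite quotient $G$ of $\pi$, then $P$
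can be taken to be a finite sum of modules $\Z[G/H]$. In that case the
lattice $A=\ker(p)$ is coflasque, that is, $H^1(H,A)=0$ for all
subgroups $H$ of $G$.

(2) A permutation cover is surjective on $\Gamma$-invariants for every
closed subgroup $\Gamma$ of $\pi$. In particular,
$Z^i(X,P)\to Z^i(X,E)$ is onto.

(3) Every homomorphism from a permutation module to $E$ factors through
any given permutation cover of $E$.
\end{lemma}

\begin{proof}
We have $\Hom(\Z[\pi/U],E)=E^U$, which proves (3). For (1), take one
summand $\Z[\pi/\pi_m]$ for each $m\in E$, where $\pi_m$ is the
stabilizer of $m$. In the finitely generated case, take instead one
summand $\Z[G/H]$ for each subgroup $H$ and each member of a finite
generating set of $E^H$. Then $H^1(H,P)=0$ by Shapiro's lemma, and
the exact sequence $P^H\to E^H\to H^1(H,A)\to H^1(H,P)$ gives
$H^1(H,A)=0$. For (2), an element $m$ of $E^{\Gamma}$ lifts to an element
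fixed by the open subgroup $\pi_m$, which contains $\Gamma$.
\end{proof}

\begin{remark}
For a $G$-module $E$, the first cover in this proof gives a surjection
$\bigoplus_{m\in E}CH^i(Y/G_m)\to CH^i(X,E)$, where for the moment
$G_m$ is the stabilizer of $m$. This is Totaro's theorem on generation
by transfers, proved as in his Example 3.2 \cite[Theorem 8.1]{Totaro}.
With cycles indexed by dimension, the argument does not need $X$ to be
smooth.
\end{remark}

\section{Twisted motivic cohomology}
\label{motivic}

We use the definition in \cite[section 4]{Totaro}. Consider the
$\infty$-category of smooth $X$-schemes of finite type and framed
correspondences. Let $\mathcal{P}(X)$ be the $\infty$-category of
presheaves of spaces on it that take finite disjoint unions to products,
and write $h(V)$ for the presheaf represented by $V$. Let
$$\Sigma^{\infty}_{\fr}\colon \mathcal{P}(X)\to \SH(X)$$
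be motivic localization followed by the framed suspension spectrum
functor. A locally constant sheaf $E$, with its trace maps, is an object
of $\mathcal{P}(X)$. By definition,
$$H^n_{\M}(X,E(i))=\pi_{2i-n}\Phi(E),\quad\text{where}\quad
\Phi(E)=\map_{\SH(X)}(1_X,\Sigma^i_{\T}\Sigma^{\infty}_{\fr}E).$$
Here $\map$ denotes the mapping spectrum. We need the following standard
facts, none of which involves twisted coefficients.

\begin{itemize}
\item[(a)] In $\mathcal{P}(X)$, finite sums agree with finite products,
and sifted colimits are computed sectionwise. The functor
$\Sigma^{\infty}_{\fr}$ preserves colimits, is symmetric monoidal,
commutes with base change, and takes $h(V)$ to $\Sigma^{\infty}_{\T}V_+$
\cite[section 3]{EHKSY}, \cite[Theorem 18]{Hoyois}. The object $1_X$ is
compact \cite[Appendix C]{HoyoisL}, and so $\Phi$ also preserves colimits.

\item[(b)] The spectrum $\Sigma^{\infty}_{\fr}\Z$ represents the usual
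motivic cohomology of smooth $X$-schemes $V$, that is, Bloch's higher
Chow groups \cite[section 4, Theorem 21]{Hoyois}. Thus
$H^n_{\M}(V,\Z(i))$ is zero for $n>2i$ and is $CH^iV$ for $n=2i$. For $W$
closed of codimension at least $i$ in $V$, the group with supports
$H^{2i}_{\M,W}(V,\Z(i))$ is the group of codimension-$i$ cycles supported
in $W$, by localization \cite{Bloch}. These identifications commute with
\'etale pullback, and forgetting supports takes a cycle to its class.
\end{itemize}

\begin{theorem}
\label{surjective}
Let $X$ be a smooth variety over any field, $E$ a locally constant
\'etale sheaf on $X$, and $p\colon P\to E$ a permutation cover. The
subgroup $p_*\Rat^i(X,P)$ of $\Rat^i(X,E)$ does not depend on $p$, and
$$H^{2i}_{\M}(X,E(i))\cong Z^i(X,E)/p_*\Rat^i(X,P),$$
naturally in $E$. Hence the identity map on cycles induces a natural
surjection $H^{2i}_{\M}(X,E(i))\to CH^i(X,E)$.
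\end{theorem}

We begin with permutation modules.

\begin{lemma}
\label{permutation}
For a permutation module $P$, the spectrum $\Phi(P)$ is connective, and
$\pi_0\Phi(P)\cong CH^i(X,P)$, naturally in $P$.
\end{lemma}

\begin{proof}
Both sides commute with direct sums, and a homomorphism from a finitely
generated module to a direct sum lands in finitely many summands. So we
need only consider modules $P=f_*\Z$, with $f\colon Y\to X$ finite
\'etale and $Y$ possibly disconnected.

The spans $X\leftarrow Y\to Y\times_XY$ and $Y\times_XY\leftarrow Y\to X$
have finite \'etale legs, and so they are canonically framed. They are
the unit and counit of a duality of $h(Y)$ with itself, since both
triangle composites are the identity span of $Y$. Also,
$P(V)=\Z(V\times_XY)$, compatibly with traces, which says that $P$ is the
internal Hom object $\underline{\Hom}(h(Y),\Z)$. A symmetric monoidal
functor commutes with internal Hom out of a dualizable object. So (a)
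gives
$$\Sigma^{\infty}_{\fr}P\simeq
\underline{\Hom}(\Sigma^{\infty}_{\T}Y_+,\Sigma^{\infty}_{\fr}\Z),$$
compatibly with \'etale base change. Therefore the motivic cohomology of
$X$ with coefficients in $P$ is the usual motivic cohomology of $Y$, and
likewise with supports. By (b) and Lemma \ref{descent}, $\Phi(P)$ is
connective and $\pi_0\Phi(P)\cong CH^iY\cong CH^i(X,P)$.

It remains to check compatibility with a homomorphism
$\varphi\colon P\to P'$ between two such modules. Every cycle is
supported in a closed subset $W\subset X$ of codimension at least $i$.
So it is enough to show that $\varphi$ commutes with the isomorphisms
$$H^{2i}_{\M,W}(X,P(i))\cong\{\text{elements of }Z^i(X,P)
\text{ supported in }W\}$$
given by (b). Pullback of cycles to a finite \'etale cover of $X$ is
injective, and so we may check this on a connected cover which splits the
coverings that define $P$ and $P'$. There $\varphi$ is an integer matrix,
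and the compatibility follows from additivity.
\end{proof}

\begin{proof}
(Theorem \ref{surjective})
Let $P_0=P$. Taking permutation covers of successive kernels gives
a resolution
$$\cdots\to P_2\to P_1\to P_0\to E\to 0.$$
By Lemma \ref{cover}(2), it is exact on sections over every smooth
$X$-scheme of finite type. So, in $\mathcal{P}(X)$, $E$ is the geometric
realization of the simplicial permutation module associated to
$P_{\bullet}$ by the Dold--Kan correspondence. By (a) and Lemma
\ref{permutation}, $\Phi(E)$ is then the realization of a simplicial
connective spectrum. Taking $\pi_0$ gives an exact sequence
$$CH^i(X,P_1)\to CH^i(X,P_0)\to H^{2i}_{\M}(X,E(i))\to 0.$$
Lemma \ref{cover}(2) also gives an exact sequence
$$Z^i(X,P_1)\to Z^i(X,P_0)\to Z^i(X,E)\to 0.$$
Thus both groups in the theorem are the quotient of $Z^i(X,P_0)$ by
$\Rat^i(X,P_0)$ and the image of $Z^i(X,P_1)$.

Finally, a homomorphism $E\to E'$ lifts to any chosen permutation covers,
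by Lemma \ref{cover}(3). With Lemma \ref{permutation}, this proves
naturality. The case of the identity map of $E$ gives independence
of the cover.
\end{proof}

In particular, a natural transformation out of $H^{2i}_{\M}(X,E(i))$ is
determined by its values on permutation modules. So the surjection
in Theorem \ref{surjective} agrees with Totaro's, and the same holds
for the map to \'etale cohomology below.

\section{A divisor that separates the two theories}

Let $G=\langle\sigma,\tau\rangle\cong\Z/2\times\Z/2$ act on $A^3_{\C}$ by
$$\sigma(x_1,x_2,x_3)=(-x_1,x_2,-x_3),\qquad
\tau(x_1,x_2,x_3)=(x_1,-x_2,-x_3).$$
The action is free on the complement $Y$ of the three coordinate axes.
Let $X$ be the smooth 3-fold $Y/G$. Put $K=\langle\tau\rangle$, write
$a\mapsto\overline{a}$ for the projection $\Z G\to\Z[G/K]$, and define
$$M=\{(a,b)\in \Z G\oplus\Z[G/K]:\ \overline{a}=(1-\sigma)b\}.$$
This is a $G$-lattice of rank 4. It contains the invariant element
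$e=(0,1+\sigma)$.

\begin{theorem}
\label{example}
Let $E$ be either $M$ or $M/2M$, viewed as a sheaf on $X$.

(1) Each of the maps
$$H^2_{\M}(X,E(1))\to CH^1(X,E),\qquad
H^2_{\M}(X,E(1))\to H^2_{\et}(X,E(1))$$
has nonzero kernel.

(2) For some exact sequence $0\to A\to B\to E\to 0$ of locally constant
sheaves with $A$ coflasque, exactness fails in the middle of
$$CH^1(X,A)\to CH^1(X,B)\to CH^1(X,E).$$
\end{theorem}

All of this is witnessed by the cycle
$$\xi=\{x_1=0\}\otimes e\in (Z^1(Y)\otimes E)^G=Z^1(X,E).$$

\begin{lemma}
\label{zero}
The cycle $\xi$ is zero in $CH^1(X,E)$ and in $H^2_{\et}(X,E(1))$.
\end{lemma}

\begin{proof}
We first recall the \'etale class of a twisted divisor. Consider the
exact sequence of \'etale sheaves
$$0\to G_m\to j_*G_m\to \Div\to 0,$$
where $j$ is the inclusion of the generic point of $X$. Take its derived
tensor product with $E$. A twisted divisor is a section of
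$\Div\otimes E$, and its class is its image under the boundary map to
$H^1_{\et}(X,G_m\otimes^L E)=H^2_{\et}(X,E(1))$. This is natural in $E$.
When $E$ is a $G$-lattice, the preceding term of the long exact sequence
is $(\C(Y)^*\otimes E)^G$, and so the class vanishes on $\Rat^1(X,E)$.
(Applied to a permutation cover, this shows that the class is defined on
$H^2_{\M}(X,E(1))$, by Theorem \ref{surjective}. That is the second map in
Theorem \ref{example}(1).) By naturality, it now suffices to show that
$\xi$ lies in $\Rat^1(X,M)$.

The lattice $M$ is the kernel of a surjection
$\Z G\oplus\Z[G/K]\to\Z[G/K]$, which splits over $\Z$. Tensor with
$\C(Y)^*$ and take invariants. By (\ref{shapiro}), we find that
$$(\C(Y)^*\otimes M)^G=\{(u,v)\in \C(Y)^*\times\C(Y/K)^*:\
u\cdot\tau(u)=v/\sigma(v)\}.$$
The pair $(u,v)=(\sqrt{-1},x_1)$ satisfies this equation, both sides being
$-1$. Since $u$ is constant, the divisor of this pair is
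$\{x_1=0\}\otimes(0,1+\sigma)=\xi$. So $\xi$ is in $\Rat^1(X,M)$, by
Lemma \ref{descent}.
\end{proof}

\begin{lemma}
\label{parity}
There is a homomorphism $\beta\colon Z^1(X,E)\to\F_2$ such that
$\beta(\xi)=1$ and $\beta$ vanishes on $\varphi_*\Rat^1(X,\Z[G/H])$, for
every subgroup $H$ and every $G$-homomorphism
$\varphi\colon\Z[G/H]\to E$.
\end{lemma}

\begin{proof}
Reducing modulo 2, an element $m$ of $E$ has components $a\in\F_2G$ and
$b\in\F_2[G/K]$, with $\overline{a}=(1-\sigma)b$. The component $b$ defines
a homomorphism
$$\mu\colon E^G\to \F_2[G/K]^G\cong\F_2$$
with $\mu(e)=1$. We claim that $\mu(\tr_H^Gm)=0$ whenever $H\neq G$ and
$m\in E^H$. By transitivity of traces, we can assume that $H$ has order 2.
It is then enough to show that $b$ is fixed by $G$, for then its trace is
$2b=0$. If $H\neq K$, this holds because $H$ and $K$ generate $G$. If $H=K$,
then $a$ is a multiple of $1+\tau$, and so $(1-\sigma)b=\overline{a}=0$.
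The claim is proved.

Each prime divisor $W$ on $Y$ is defined by an irreducible polynomial
$f_W$, unique up to a scalar. An element of $G$ that preserves $W$
multiplies $f_W$ by $\pm 1$. Call $W$ {\it stable} if all of $G$ preserves
it, and in that case define $s(W)\in\F_2$ by
$\sigma f_W=(-1)^{s(W)}f_W$. In a $G$-invariant cycle, the coefficient of
a stable divisor lies in $E^G$. So we can define
$$\beta\Big(\sum_W W\otimes m_W\Big)=\sum_{W\text{ stable}}s(W)\mu(m_W).$$
Since $\sigma x_1=-x_1$, we have $\beta(\xi)=1$.

If $H\neq G$, then $\varphi$ takes the invariants of $\Z[G/H]$ into
$\tr_H^G(E^H)$. By the claim, $\beta\varphi_*$ is zero on all cycles.

If $H=G$, we have to show that $\sum_{W\text{ stable}}s(W)n_W=0$
in $\F_2$ when $\sum n_WW$ is the divisor of a $G$-invariant rational
function $f$. Now the orbit of a divisor $W$ which is not stable has
a $G$-invariant equation. Indeed, if the stabilizer of $W$ is trivial, take
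$\prod_{g\in G}gf_W$. If the stabilizer is $\{1,h\}$, take $f_W\cdot gf_W$
for some $g$ outside it; here $g$ exchanges the two factors, and $h$
multiplies both by the same sign. It follows that $f$ is a $G$-invariant
function times $\prod_{W\text{ stable}}f_W^{n_W}$. So this last product is
fixed by $\sigma$, which is the required equality.
\end{proof}

\begin{proof}
(Theorem \ref{example})
By Lemma \ref{cover}(1), there is a permutation cover $p\colon B\to E$
such that $B$ is a finite sum of modules $\Z[G/H]$ and $A=\ker(p)$ is
coflasque. By Lemma \ref{parity}, $\beta$ vanishes on $p_*\Rat^1(X,B)$,
while $\beta(\xi)=1$. So $\xi$ is nonzero in $H^2_{\M}(X,E(1))$, by
Theorem \ref{surjective}. Together with Lemma \ref{zero}, this proves (1).

For (2), lift $\xi$ to a cycle $\xi'$ in $Z^1(X,B)$. The class of $\xi'$
maps to zero in $CH^1(X,E)$, by Lemma \ref{zero}. The homomorphism
$\beta p_*$ is defined on $CH^1(X,B)$, and it vanishes on the image of
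$CH^1(X,A)$ because $p(A)=0$. Its value on $\xi'$ is 1. So the class of
$\xi'$ does not come from $CH^1(X,A)$.
\end{proof}

\begin{remark}
The example has an interpretation in terms of $R$-equivalence. Let $X$ be
any smooth variety, with function field $F$. Let $E$ be a lattice on $X$
and $T=G_m\otimes E$ the associated torus, so that
$\Rat^1(X,E)=T(F)/T(X)$. For a finitely generated permutation cover
$P\to E$, the image of $(G_m\otimes P)(F)$ in $T(F)$ is the subgroup of
points $R$-equivalent to 1 \cite[Theorem 2, p.~199]{CTS}. So Theorem
\ref{surjective} gives an exact sequence
$$T(X)\to T(F)/R\to H^2_{\M}(X,E(1))\to CH^1(X,E)\to 0.$$
Compare Kahn's result for tori over a field \cite[Theorem 1]{Kahn}, and
the $R$-equivalence class groups that Gonz\'alez-Avil\'es defined over
global fields \cite[section 7]{GA}. In these terms, Lemma \ref{parity}
shows that the point $(\sqrt{-1},x_1)$ of the torus
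$u\cdot\tau(u)=v/\sigma(v)$ is not $R$-equivalent to any point of $T(X)$.
\end{remark}

\end{document}
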